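\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\begin{document}

\title[Spectral characterisation of arcsine ageing]
{Spectral characterisation of arcsine ageing: trap models on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for Bouchaud's trap model to age according to the arcsine law. The graph is any finite vertex-transitive graph, the depths are i.i.d.\ with any law, and the time scale is arbitrary. Arcsine ageing occurs if and only if the small eigenvalues of the generator follow a power law and its eigenvectors are localised. Equivalently, the Green function of the graph varies slowly and the depths are attracted to a stable law. For regularly varying depths the eigenvalues alone decide. For such depths we also obtain a criterion on non-transitive graphs, and a sum rule obeyed by every ageing function.
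\end{abstract}

\maketitle

\section{Introduction}

A disordered system is said to age when its two-time correlation functions depend, at large times, only on the ratio of the two times. In trap models the limit is very often the distribution function of the generalised arcsine law. It was found on the complete graph \cite{BD}, in the Random Energy Model (REM) \cite{BBG}, on $\mathbb Z^2$ \cite{BCM}, and recently in a logarithmically correlated landscape \cite{CLMS}. It is not the only possibility: the model on $\mathbb Z$ ages by a different mechanism \cite{FIN}, and so do models on other low-dimensional graphs \cite{No}. One would like to know exactly when the arcsine law appears.

Bovier and Faggionato \cite{BF} proposed to look for the answer in the spectrum of the generator. They diagonalised the model on the complete graph with Pareto depths and derived the arcsine law from the result, letting first the volume and then the time diverge. They observed that ageing goes together with a singularity $\la^{\al-1}$ of the spectral density at the origin. This gives one implication on one graph. Later, non-rigorous cavity computations found the same singularity, and localised slow modes, on sparse random graphs \cite{MKS1,MKS2}.

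The general results obtained since then give sufficient conditions. Ben Arous and \v Cern\'y \cite{BC} formulated potential-theoretic hypotheses and checked them for the REM and the two-dimensional torus on certain time scales. Gayrard \cite{G1,G2} gave criteria for the convergence of clock processes and used them for a detailed study of the complete graph and the REM; see also \cite{GH}. Fontes and Mathieu \cite{FM} treated random walks on $\mathbb Z^d$ whose non-return probability varies slowly. They need transience for the ageing functions at fixed times, and an intersection condition for quenched statements. \v Cern\'y and Wassmer \cite{CW} classified the limits of the clock process, again assuming slow variation. The converse available is the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}. It concerns renewal processes, and so covers the complete graph once the volume is infinite.

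The present paper proves a characterisation in both directions. For arbitrary transitive graphs, i.i.d.\ landscapes and time scales, Theorem \ref{main} shows that arcsine ageing is equivalent to a spectral property of the generator, and also to an explicit condition on the graph and the landscape. In particular the slow variation of the Green function and the stable tails, which earlier work assumes, are \emph{consequences} of the arcsine law. Nothing further is needed for quenched ageing. Instead of diagonalising the generator we use rank-one perturbation formulas and average over a single depth, a device from the theory of random Schr\"odinger operators \cite{SW}.

The paper has two parts. In the first, Sections \ref{s2} and \ref{s3}, the graph is transitive and the law of the depths is arbitrary. In the second, Section \ref{s4}, the depths have a regularly varying tail. There we show that on transitive graphs the eigenvalues suffice, and we then remove transitivity. Section \ref{s5} contains examples. Throughout, the depths are independent and the jump rates depend on the landscape only through the site being left. We do not classify ageing functions other than the arcsine law.

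\section{The trap model on a transitive graph}\label{s2}

Let $\cS$ be a set of $N\ge2$ points, and let $-\Delta$ be the generator of an irreducible continuous-time random walk $Y$ on $\cS$. We assume that the matrix $\Delta$ is symmetric and \emph{transitive}, meaning that the permutations preserving it act transitively on $\cS$. Fix $o\in\cS$ and put
$$
d=\Delta(o,o),\qquad G(r)=(r+\Delta)^{-1}(o,o)\quad(r>0),\qquad h(y)=\frac y{1+y}.
$$
The landscape is an i.i.d.\ family of depths $\tau_x\in(0,\infty)$, $x\in\cS$. Its law is $\PP$, and $\tau$ denotes the diagonal matrix of depths. The trap model is the chain $X$ with generator $-L$, where $L=\tau^{-1}\Delta$. Its initial distribution does not depend on the landscape, and $\rP$ is its law given the landscape. We consider the correlation functions
\begin{align*}
R(t,t_w)&=\rP\bigl(X(t_w+t)=X(t_w)\bigr),\\
\Pi(t,t_w)&=\rP\bigl(X(s)=X(t_w)\ \ \forall s\in[t_w,t_w+t]\bigr),
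\end{align*}
and, for $0<\al<1$, the arcsine function
$$
\cA_\al(t,t_w)=\frac{\sin\pi\al}{\pi}\int_{t/(t+t_w)}^1u^{-\al}(1-u)^{\al-1}\,du .
$$

Let $0=\la_1<\la_2\le\dots\le\la_N$ be the eigenvalues of $L$, and let $\psi_j$ be orthonormal eigenvectors of its symmetrised version. The local spectral measure at $x$ is $\sigma_x=\sum_j\psi_j(x)^2\delta_{\la_j}$, so that $e^{-tL}(x,x)=\int e^{-t\la}\sigma_x(d\la)$.

Now take any sequence of such models, indexed by $n$, and any time scale $t_n>0$. The set $\cS$, the matrix $\Delta$ and the law of the depths may all depend on $n$. Define
\begin{align*}
Z_n(\om)&=\EE\sum_j\frac{\om}{\om+t_n\la_j},\\
v_n(x)&=\sum_{i<j}\psi_i(x)^2\psi_j(x)^2\Bigl(\frac1{1+t_n\la_i}-\frac1{1+t_n\la_j}\Bigr)^2,\qquad V_n=\EE\sum_xv_n(x).
\end{align*}
Thus $Z_n(\om)$ is a smoothed count of the eigenvalues below $\om/t_n$. The quantity $v_n(x)$ is the variance of $(1+t_n\la)^{-1}$ under $\sigma_x$. So $V_n$ measures the spatial overlap of eigenvectors whose eigenvalues differ on the scale $1/t_n$.

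\begin{theorem}\label{main}
For $0<\al<1$ the following statements are equivalent.
\begin{itemize}
\item[(R)] $\EE R_n(t\,t_n,t_wt_n)\to\cA_\al(t,t_w)$ for all $t,t_w>0$.
\item[($\Pi$)] There are $t_n'>0$ such that $\EE\Pi_n(t\,t'_n,t_wt_n)\to\cA_\al(t,t_w)$ for all $t,t_w>0$.
\item[(S)] $Z_n(\om)/Z_n(1)\to\om^\al$ for all $\om>0$, and $V_n/Z_n(1)\to0$.
\item[(G)] There are $r_n>0$ such that, with $g_n=G_n(r_n)$,
$$
\frac{G_n(2r_n)}{G_n(r_n)}\to1\qquad\text{and}\qquad
\frac{\EE\,h(\om g_n\tau_o/t_n)}{r_ng_n}\to\om^\al\quad\forall\om>0 .
$$
\end{itemize}
If they hold, one can take $t_n'=t_n/(d_ng_n)$. The limits in {\rm(R)} and {\rm($\Pi$)} then also hold without the expectation, in $\PP$-probability, for any initial distributions. They hold almost surely if the initial distributions are uniform and $N_nr_ng_n/\log n\to\infty$.
\end{theorem}

\noindent{\bf Remark.} The number $1/(r_ng_n)$ is the mean range of $Y$ at an exponential time of mean $1/r_n$. The second half of (G) says that the sum of that many independent copies of $g_n\tau_o/t_n$, each multiplied by an independent exponential variable, is asymptotically $\al$-stable. The almost sure statement holds for any coupling of the landscapes for different $n$.

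\medskip

In all proofs we divide the depths by $t_n$, so that $t_n=1$, and we usually omit the index $n$. We work with the transforms
$$
\hat R(\om,\eta)=\om\eta\int_0^\infty\!\!\int_0^\infty e^{-\om t_w-\eta t}R(t,t_w)\,dt\,dt_w .
$$
By Appendix \ref{app}, the transform of $\cA_\al$ is $\Psi(\om/\eta)$, where
\begin{equation}\label{Psi}
\Psi(\rho)=\frac{1-\rho^{1-\al}}{1-\rho},\qquad\Psi(1)=1-\al ,
\end{equation}
and convergence of the transforms implies pointwise convergence.

\subsection{Removing one trap}

Put $\phi(z)=\EE h(z\tau_o)$. For $c,y>0$ we have
\begin{equation}\label{hb}
\begin{gathered}
\min(1,c)\le\frac{h(cy)}{h(y)}\le\max(1,c),\qquad |h(cy)-h(y)|\le|c-1|,\\
1-h(cy)\ge\min(1,c^{-1})\,(1-h(y)).
\end{gathered}
\end{equation}
For $z,z'>0$ we have
\begin{equation}\label{hid}
z'h(zy)\bigl(1-h(z'y)\bigr)=z\,h(z'y)\bigl(1-h(zy)\bigr),
\end{equation}
and therefore
\begin{equation}\label{phid}
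(z'-z)\,\EE\bigl[h(z\tau_o)h(z'\tau_o)\bigr]=z'\phi(z)-z\phi(z').
\end{equation}

By transitivity $G(r)=N^{-1}\operatorname{Tr}(r+\Delta)^{-1}$. Hence $G$ decreases, and $rG(r)$ increases from $1/N$ to $1$. Moreover
\begin{equation}\label{b}
b(r):=-\frac{rG'(r)}{G(r)}=\frac r{G(r)}\sum_y\bigl[(r+\Delta)^{-1}(o,y)\bigr]^2\ \ge\ \max\Bigl(rG(r),\frac1{NrG(r)}\Bigr).
\end{equation}
The trace formula also shows that $|G(cr)/G(r)-1|$ and $b(cr)$ are comparable to $b(r)$, with constants depending only on $c\ne1$. So the first half of (G) is equivalent to $b(r_n)\to0$. It implies $G(cr_n)\sim G(r_n)$ and $b(cr_n)\to0$ for every $c>0$. We then say that $G$ is \emph{flat} at $r_n$. Finally let
$$
\ka(r,\om)=\frac{\phi(\om G(r))}{rG(r)} .
$$
This function is continuous and decreases strictly in $r$ from $N$ to $0$. Since $\phi$ increases and $\phi(z)/z$ decreases,
\begin{equation}\label{kmon}
\ka(cr,c\om)\le\ka(r,\om)\le\ka(r,c\om)\le c\,\ka(r,\om)\qquad(c\ge1).
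\end{equation}

For $\om>0$ and $r\ge0$ let $H=r+\Delta+\om\tau$ and $K^r_\om=H^{-1}\om\tau$. We omit the superscript when $r=0$, so that $K_\om=\om(\om+L)^{-1}$. These operators describe the walk $Y$ killed by the landscape at rate $\om\tau_Y$, and by an independent clock at rate $r$. Indeed $K^r_\om(x,y)$ is the probability, starting from $x$, of being killed by the landscape at $y$. In particular
\begin{equation}\label{total}
K^r_\om\one+rH^{-1}\one=\one .
\end{equation}
Let $H_o$ be $H$ with $\tau_o$ replaced by $0$, and define
$$
\ga^r_\om=H_o^{-1}(o,o),\qquad w^r_\om=\sum_x\frac{H_o^{-1}(x,o)}{H_o^{-1}(o,o)},\qquad p^r_\om=r\,w^r_\om\ga^r_\om=r(H_o^{-1}\one)(o)\in[0,1).
$$
These three variables are \emph{independent of $\tau_o$}. The term with index $x$ in $w^r_\om$ is the probability of reaching $o$ alive from $x$. Hence $\ga^r_\om$ and $w^r_\om$ are non-increasing in $r$, in $\om$ and in each depth. Comparison with the zero landscape gives, for $r>0$,
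\begin{equation}\label{apriori}
\ga^r_\om\le G(r),\qquad 1\le w^r_\om\le\frac1{rG(r)} .
\end{equation}
By the Dirichlet principle, $1/\ga_\om$ is the minimum of $\langle f,\Delta f\rangle+\om\sum_{x\ne o}\tau_xf(x)^2$ over functions with $f(o)=1$. So $1/\ga_\om$ is concave in $\om$, and $\om\ga_\om$ is non-decreasing.

The rank-one formula $H^{-1}(x,o)=H_o^{-1}(x,o)/(1+\om\tau_o\ga^r_\om)$ yields
\begin{equation}\label{rank}
k_\om:=K_\om(o,o)=h(\om\ga_\om\tau_o),\qquad
\nu^r_\om:=\sum_xK^r_\om(x,o)=w^r_\om\,h(\om\ga^r_\om\tau_o).
\end{equation}
Let $\xi$ be a random function on $\cS$ that depends covariantly on the landscape. Then
\begin{equation}\label{transport}
\EE(K^r_\om\xi)(o)=\EE[\nu^r_\om\,\xi(o)],
\end{equation}
because both sides equal $N^{-1}\EE\sum_{x,y}K^r_\om(x,y)\xi(y)$. Started from $o$, the chain has $\hat R(\om,\eta)=\sum_xK_\om(o,x)K_\eta(x,x)$. Hence, for every initial distribution,
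\begin{equation}\label{Rhat}
\EE[w_\om k_\om]=1,\qquad\EE\hat R(\om,\eta)=\EE[w_\om k_\om k_\eta].
\end{equation}

\begin{lemma}\label{cav}
Let $r>0$, and write $G=G(r)$, $\ka=\ka(r,\om)$, $p=p^r_\om$. Then
\begin{gather}
pG\le\ga_\om\le\frac G{1-p},\qquad w_\om\ge\frac p{rG},\label{c1}\\
1-\ka\le\EE p\le\frac1{1+\ka(1-rG)},\label{c2}\\
\EE k_\om\le1/\EE w_\om .\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
The two lower bounds in \eqref{c1} follow from $p=rw^r_\om\ga^r_\om$, \eqref{apriori} and monotonicity in $r$. At $r=0$ we have $H_o^{-1}(y,o)\le\ga_\om$ for all $y$. The resolvent identity therefore gives $\ga_\om\le\ga^r_\om+p\ga_\om$, which is the upper bound.

By \eqref{total}, \eqref{transport} and the rank-one formula,
$$
1=\EE\frac p{1+\om\tau_o\ga^r_\om}+\EE\nu^r_\om=\EE\Bigl[p\,\frac{1+\om\tau_o/r}{1+\om\tau_o\ga^r_\om}\Bigr].
$$
From \eqref{apriori} we get
\begin{equation}\label{nub}
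\nu^r_\om\le\frac{h(\om G\tau_o)}{rG}.
\end{equation}
So the middle expression is at most $\EE p+\ka$. Replacing $\ga^r_\om$ by $G$ and using independence, the last expression is at least $(1-\phi(\om G)+\ka)\,\EE p$. Since $\phi(\om G)=\ka rG$, this proves \eqref{c2}.

Finally, $w_\om$ and $\phi(\om\ga_\om)$ are non-increasing functions of independent variables, so they are positively correlated by Harris' inequality. Thus $1=\EE[w_\om\phi(\om\ga_\om)]\ge\EE w_\om\,\EE k_\om$.
\end{proof}

We next translate (S) into this notation. Note that $Z(\om)=N\EE k_\om$.

\begin{lemma}\label{spec}
Suppose that $Z(\om)/Z(1)\to\om^\al$ for all $\om$. Then, for any given $\om$ and $\eta$, we have $V/Z(1)\to0$ if and only if $\EE[k_\om k_\eta]/\EE k_\om\to\Psi(\om/\eta)$.
\end{lemma}

\begin{proof}
The identity $(\eta-\om)K_\om K_\eta=\eta K_\om-\om K_\eta$ gives
$$
\EE(K_\om K_\eta)(o,o)/\EE k_\om\to\Psi(\om/\eta)
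$$
for $\om\ne\eta$. By monotonicity in $\eta$ this also holds for $\om=\eta$. The difference $(K_\om K_\eta)(o,o)-k_\om k_\eta$ is the covariance of $\om/(\om+\la)$ and $\eta/(\eta+\la)$ under $\sigma_o$. Both are increasing bi-Lipschitz functions of $1/(1+\la)$. So for some $C=C(\om,\eta)$,
\begin{equation}\label{cov}
C^{-1}v(o)\le(K_\om K_\eta)(o,o)-k_\om k_\eta\le C\,v(o).
\end{equation}
Since $V=N\EE v(o)$, the lemma follows.
\end{proof}

\subsection{Flat Green functions}

The next estimate shows that $b(r)$ controls the deviation from mean-field behaviour. The trial function in its proof comes from the single-site approximation for random alloys \cite{EKL}.

\begin{lemma}\label{mf}
Let $r>0$, and write $G=G(r)$, $b=b(r)$, $\ka=\ka(r,\om)$. For any measurable $f:(0,\infty)\to[0,1]$,
$$
\EE\Bigl|\sum_xK^r_\om(o,x)f(\tau_x)-\beta\Bigr|\le(1+\ka)\sqrt{\ka b}+b,
\qquad\beta:=\frac{\EE[h(\om G\tau_o)f(\tau_o)]}{rG\,(1+\ka)} .
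$$
\end{lemma}

\begin{proof}
We also write $f$ for the function $x\mapsto f(\tau_x)$. Note that $0\le\beta\le1$. The variables
$$
q_x=G^{-1}h(\om G\tau_x)\,(f(\tau_x)-\beta)
$$
are i.i.d., with mean $\beta r$ and second moment at most $\phi(\om G)/G^2=\ka r/G$. Put $U=(r+\Delta)^{-1}(q-\beta r)$ and $U'=U-G\,(q-\beta r)$. Then $U'(o)$ is independent of $\tau_o$, and \eqref{b} gives
$$
\EE U'(o)^2\le\EE U(o)^2\le\ka b .
$$
Since $(1+\om G\tau)q=\om\tau(f-\beta)$, we have
$$
HU=\om\tau(f-\beta)-\beta r+\om\tau\,(U'-\beta rG).
$$
Applying $H^{-1}$ and using \eqref{total}, we obtain
$$
K^r_\om f-\beta=U-K^r_\om U'+\beta rG\,K^r_\om\one .
$$
The last term is at most $rG\le b$. By \eqref{transport}, \eqref{nub} and independence, $\EE(K^r_\om|U'|)(o)\le\ka\,\EE|U'(o)|$. This proves the claim.
\end{proof}

\begin{prop}\label{flat}
Suppose that $G$ is flat at $r_n$. Let $\om=\om_n$ be such that $\ka(r_n,\om_n)$ stays in a compact subset of $(0,\infty)$. Put $g=G(r_n)$ and $z=\om g$. Then:
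\begin{itemize}
\item[(a)] $\ga_\om/g\to1$ and $\min(1,w_\om\phi(z))\to1$ in probability.
\item[(b)] Both $\nu_\om-h(z\tau_o)/\phi(z)$ and $(k_\om-h(z\tau_o))/\phi(z)$ tend to $0$ in $L^1(\PP)$.
\item[(c)] For any measurable $f=f_n$ with values in $[0,1]$,
$$
\sum_xK_\om(o,x)f(\tau_x)-\frac{\EE[h(z\tau_o)f(\tau_o)]}{\phi(z)}\to0\qquad\text{in }L^1(\PP).
$$
\end{itemize}
\end{prop}

\begin{proof}
Fix $c>0$ and take $r=cr_n$. Then $G(r)\sim g$, $rG(r)\le b(r)\to0$, and $\ka:=\ka(r,\om)\sim\ka(r_n,\om)/c$.

By \eqref{c2}, $p^r_\om$ is close to $1$ with high probability when $c$ is large, and close to $0$ when $c$ is small. Hence \eqref{c1} gives $\ga_\om/g\to1$. Lemma \ref{mf} with $f=1$ shows that
\begin{equation}\label{pl}
p^r_\om\ge r(H^{-1}\one)(o)=1-(K^r_\om\one)(o)=\frac1{1+\ka}+o(1),
\end{equation}
with an error that is small in $L^1$. By \eqref{c1}, $w_\om\phi(z)\ge\ka/(1+\ka)-o(1)$ in probability. Letting $c\downarrow0$ completes the proof of (a).

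For (b), note that $\nu_\om\ge\xi\,h(z\tau_o)/\phi(z)$, where $\xi=\min(1,w_\om\phi(z))\min(1,\ga_\om/g)$. This variable is independent of $\tau_o$ and tends to $1$. Thus the negative part of $\nu_\om-h(z\tau_o)/\phi(z)$ tends to $0$ in $L^1$, and this difference has mean zero. The same argument applies to $k_\om$, because $\EE k_\om\le(1+o(1))\phi(z)$ by \eqref{c3} and (a).

For (c), we have $0\le K_\om f-K^r_\om f\le\one-K^r_\om\one$. Use \eqref{pl} and Lemma \ref{mf}, and let $n\to\infty$ and then $c\downarrow0$.
\end{proof}

Suppose that $G$ is flat at $r_n$ and that $\ka(r_n,1)$ stays in a compact subset of $(0,\infty)$. By \eqref{kmon} the proposition applies to every fixed $\om$. Moreover $|k_\eta-h(\eta g\tau_o)|\le\min(1,|\ga_\eta/g-1|)$, and this bound is independent of $\tau_o$. So (a) and (b) give, for fixed $\om$ and $\eta$,
\begin{equation}\label{replace}
\EE\Bigl[\Bigl(\nu_\om+\frac{k_\om}{\EE k_\om}\Bigr)\bigl|k_\eta-h(\eta g\tau_o)\bigr|\Bigr]\to0 .
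\end{equation}

\subsection{Ageing under condition (G)}

\begin{prop}\label{suff}
Condition {\rm(G)} implies all the other assertions of Theorem \ref{main}.
\end{prop}

\begin{proof}
Under (G) we have $\ka(r_n,\om)\to\om^\al$, so Proposition \ref{flat} applies to every fixed $\om$. By \eqref{phid}, and by monotonicity when $\om=\eta$,
\begin{equation}\label{limh}
\EE\bigl[h(\om g\tau_o)h(\eta g\tau_o)\bigr]/\phi(\om g)\to\Psi(\om/\eta).
\end{equation}
Proposition \ref{flat}(b) gives $\EE k_\om\sim\phi(\om g)$ and $\EE k_1^2/\EE k_1\to\Psi(1)$. By Lemma \ref{spec}, (S) holds.

Start the chain at $o$ and put $t'=1/(dg)$. The function $\Pi(t\,t',t_w)=\rE\exp(-t/(g\tau_{X(t_w)}))$ has the transform
$$
\hat\Pi(\om,\eta)=\sum_xK_\om(o,x)\,h(\eta g\tau_x).
$$
By Proposition \ref{flat}(c) and \eqref{limh}, it tends to $\Psi(\om/\eta)$ in $L^1$. By \eqref{transport} and \eqref{replace}, $\hat R-\hat\Pi\to0$ in $L^1$. Transitivity and convexity extend both statements to arbitrary initial distributions. Every subsequence has a further subsequence along which the transforms converge almost surely for all rational $\om,\eta$. Lemma \ref{taub} now gives the convergence of $R$ and $\Pi$ in probability, and hence (R) and ($\Pi$).

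It remains to prove almost sure convergence for the uniform initial distribution. Along the path of $Y$ place two independent Poisson processes of marks, with rates $\om\tau_Y$ and $\eta\tau_Y$. Then $\hat R$ is the probability that the first $\om$-mark and the first subsequent $\eta$-mark occur at the same site. Let $T$ be an independent exponential time of rate $r=cr_n$. Let $\Phi_1$ be the probability that these two marks occur at the same site and before $T$. Let $\Phi_2$ be the probability that they do not both occur before $T$. Then $\Phi_1\le\hat R\le\Phi_1+\Phi_2$. By \eqref{transport}, Proposition \ref{flat}(b) and \eqref{c2},
$$
\EE\Phi_2\le\EE p^r_\om+\EE[\nu_\om p^r_\eta]\le c\,(\om^{-\al}+\eta^{-\al})+o(1).
$$

Put $M=NrG(r)$. The walk visits a given site $y$ before $T$ with probability $1/M$, and it then spends there an exponential time of mean $G(r)$. Replacing $\tau_y$ by $0$ only removes the marks at $y$. It therefore changes $\Phi_i$ by at most $h((\om+\eta)G(r)\tau_y)/M$. Reveal the depths one at a time. The resulting martingale has increments bounded by $2/M$, and its conditional variances sum to at most $\ka(r,\om+\eta)/M$. Freedman's inequality \cite{Fr} gives
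$$
\PP\bigl(|\Phi_i-\EE\Phi_i|>\epsilon\bigr)\le2\exp\Bigl(-\frac{\epsilon^2M}{2\ka(r,\om+\eta)+2\epsilon}\Bigr).
$$
This is summable, since $M/\log n\to\infty$. By the Borel--Cantelli lemma, and letting $c\downarrow0$, we get $\hat R\to\Psi(\om/\eta)$ almost surely. For $\hat\Pi$, replace $\Phi_1$ by the expectation of $h(\eta g\tau_Y)$ at the first $\om$-mark, on the event that this mark precedes $T$. Lemma \ref{taub} concludes the proof.
\end{proof}

\subsection{Necessity of condition (G)}

In view of \eqref{Rhat} and Lemma \ref{spec}, the following proposition shows that each of (R) and (S) implies (G).

\begin{prop}\label{nec}
Let either $W_\om=w_\om$ for all $\om$, or $W_\om=1/\EE k_\om$ for all $\om$. If $\EE[W_\om k_\om k_\eta]\to\Psi(\om/\eta)$ for all $\om,\eta>0$, then {\rm(G)} holds.
\end{prop}

\begin{proof}
In both cases $W_\om\ge1$ and $\EE[W_\om k_\om]=1$. For $\om<\eta$ and $\rho=\om/\eta$, set
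$$
A=\EE[W_\eta k_\eta k_\om],\qquad B=\EE[W_\om k_\om(1-k_\eta)].
$$
Their limits are $(\rho^\al-\rho)/(1-\rho)$ and $(\rho^{1-\al}-\rho)/(1-\rho)$. So for large $n$,
\begin{equation}\label{AB}
A\le\rho^\al,\qquad B\le\rho^{1-\al}.
\end{equation}
We shall compare them, for suitable $z$ and $z'$, with
$$
A_0=\frac{\EE[h(z'\tau_o)h(z\tau_o)]}{\phi(z')},\qquad B_0=\frac{\EE[h(z\tau_o)(1-h(z'\tau_o))]}{\phi(z)} .
$$
By their definition and by \eqref{hid},
\begin{equation}\label{key}
\frac{\phi(z)}{\phi(z')}=\frac{A_0}{1-B_0},\qquad\frac z{z'}=\frac{A_0B_0}{(1-A_0)(1-B_0)} .
\end{equation}
The idea is that $AB\le\rho$, whereas $z/z'$ will be $\rho$ times a ratio of two values of $G$. We use this twice: first to see that $G$ is bounded across all scales, and then to see that it is constant.

Define $s'_\om<s_\om$ by $\ka(s'_\om,\om)=1/4$ and $\ka(s_\om,\om)=1/20$. By \eqref{kmon},
\begin{equation}\label{smon}
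s_\om\le s_{c\om}\le c\,s_\om\qquad(c\ge1).
\end{equation}

\smallskip
\emph{Step 1: a bound up to constants.} Since $k_\om\le k_\eta$, we have $\EE k_\om^2\le A$. Letting $n\to\infty$ and then $\eta\to\infty$, we get $\EE k_\om\to0$ for every $\om$.

Fix $\om<\eta$ and put
$$
z=\om G(s_\om),\qquad z'=\eta G(s'_\eta),\qquad p=p_\om^{s_\om},\qquad p'=p_\eta^{s'_\eta}.
$$
By \eqref{c1} and \eqref{hb},
$$
k_\om\ge p\,h(z\tau_o),\qquad k_\eta\ge p'h(z'\tau_o),\qquad1-k_\eta\ge(1-p')\bigl(1-h(z'\tau_o)\bigr).
$$
By \eqref{c2}, $\EE(1-p)\le1/20$ and $\EE(1-p')\le1/4$. It follows that $\EE k_\eta\ge\frac34\phi(z')=\frac3{16}s'_\eta G(s'_\eta)$, so $s'_\eta G(s'_\eta)\to0$. The upper bound in \eqref{c2} then gives $\EE(1-p')\ge1/5-o(1)$.

By \eqref{c1} and \eqref{c3}, $W_\om\ge\tilde p/(20\phi(z))$ and $W_\eta\ge\tilde p'/(4\phi(z'))$. Here $\tilde p=p$ and $\tilde p'=p'$ in the first case of the proposition, while $\tilde p=\EE p$ and $\tilde p'=\EE p'$ in the second. All these variables lie in $[0,1]$ and are independent of $\tau_o$. Hence, for large $n$,
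\begin{align*}
A&\ge\tfrac14\,\EE[\tilde p'p'p]\,A_0\ge\tfrac14\bigl(1-\tfrac14-\tfrac14-\tfrac1{20}\bigr)A_0\ge A_0/10,\\
B&\ge\tfrac1{20}\,\EE[\tilde p\,p\,(1-p')]\,B_0\ge\tfrac1{20}\bigl(\tfrac15-\tfrac1{10}-o(1)\bigr)B_0\ge B_0/250 .
\end{align*}
Let $\rho$ be so small that $250\max(\rho^\al,\rho^{1-\al})\le1/2$. Then \eqref{AB} and \eqref{key} give $z/z'\le10^4\rho$ and $\phi(z)/\phi(z')\le20\rho^\al$. The second bound says that $s_\om G(s_\om)\le100\rho^\al s'_\eta G(s'_\eta)$. As $rG(r)$ increases, this forces $s_\om<s'_\eta$, and so $G(s_\om)\ge G(s'_\eta)$. We conclude that, for large $n$,
\begin{equation}\label{step1}
G(s_\om)\le10^4\,G(s'_\eta),\qquad s_\om\le100\rho^\al s'_\eta .
\end{equation}

\smallskip
\emph{Step 2: flatness.} Let $\eta$ be large. Apply the second bound in \eqref{step1} to the pairs $(1/\eta,1)$ and $(1,\eta)$, and use \eqref{smon}. For large $n$ this gives
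\begin{equation}\label{scales}
\eta^{-1}\le\frac{s_{1/\eta}}{s_1}\le100\eta^{-\al},\qquad\frac{\eta^\al}{100}\le\frac{s'_\eta}{s_1}\le\frac{s_\eta}{s_1}\le\eta .
\end{equation}
The function $\log G$ is $1$-Lipschitz in $\log r$. So any subsequence has a further subsequence along which $G(cs_1)/G(s_1)$ converges, locally uniformly in $c>0$, to a non-increasing function $\bar G(c)$. The first bound in \eqref{step1} for the pair $(1/\eta,\eta)$, together with \eqref{scales}, shows that $\bar G(0+)\le10^4\bar G(\infty)$. Since $\bar G(1)=1$, both limits are finite and positive.

Now let $\eta=\eta_n\to\infty$ and $\om=1/\eta_n$. Choose $\eta_n$ to grow so slowly that \eqref{AB} and \eqref{scales} still hold, and that the convergence to $\bar G$ is uniform on $[1/\eta_n,2\eta_n]$. Then $G$ is flat at both $s_\om$ and $s_\eta$, and
$$
G(s_\om)/G(s_\eta)\to\bar G(0+)/\bar G(\infty).
$$
This time take $z=\om G(s_\om)$ and $z'=\eta G(s_\eta)$. Apply Proposition \ref{flat}(a) at both scales, and use \eqref{c3} in the second case of the proposition. There is an event of probability $1-o(1)$, independent of $\tau_o$, on which
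$$
\om\ga_\om\sim z,\qquad\eta\ga_\eta\sim z',\qquad W_\om\phi(z)\ge1-o(1),\qquad W_\eta\phi(z')\ge1-o(1).
$$
Hence $A\ge(1-o(1))A_0$ and $B\ge(1-o(1))B_0$. As $\rho\to0$, \eqref{AB} and \eqref{key} yield $z/z'\le(1+o(1))\rho$. This means that $\bar G(0+)\le\bar G(\infty)$, so $\bar G\equiv1$. The subsequence was arbitrary, and therefore $G$ is flat at $s_1$.

\smallskip
\emph{Step 3: the landscape.} Put $g=G(s_1)$ and fix $\eta\ne1$. By Proposition \ref{flat}(b), \eqref{replace} and \eqref{phid},
$$
\EE[W_1k_1k_\eta]=\frac{\eta-\phi(\eta g)/\phi(g)}{\eta-1}+o(1).
$$
The left side tends to $\Psi(1/\eta)=(\eta-\eta^\al)/(\eta-1)$. Hence $\phi(\eta g)/\phi(g)\to\eta^\al$. Since $\phi(g)=s_1g/20$, condition (G) holds with $r_n=s_1/20$.
\end{proof}

\section{The correlation function $\Pi$}\label{s3}

The ageing theorem of \cite{BF} concerns $\Pi$. The following converse completes the proof of Theorem \ref{main}.

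\begin{prop}
Condition {\rm($\Pi$)} implies condition {\rm(R)}.
\end{prop}

\begin{proof}
Put $g=1/(dt')$, and let $\PP_\om$ be the probability measure with density $\nu_\om$ with respect to $\PP$. By \eqref{transport}, ($\Pi$) implies
$$
\EE_\om h(\eta g\tau_o)\to\Psi(\om/\eta)\qquad\forall\om,\eta>0 .
$$
The constants and the functions $h(\eta\,\cdot)$ span a dense subspace of $C[0,\infty]$. By \eqref{zeta}, the law $\mu_{n,\om}$ of $g\tau_o$ under $\PP_\om$ therefore converges weakly to the law with density proportional to $h(\om y)y^{-1-\al}$. We shall deduce that $\ga_\eta/g\to1$ in $\PP_\om$-probability.

Let $\xi=h(\om\ga_\om/g)$, and let $Q$ be the probability measure proportional to $w_\om\xi\,d\PP$. By \eqref{rank}, the density of $\mu_{n,\om}$ with respect to the $\PP$-law of $g\tau_o$ is proportional to
$$
D_{n,\om}(y)=\frac{\EE[w_\om h(\om y\ga_\om/g)]}{\EE[w_\om\xi]}=\int\frac y{1+(y-1)\xi}\,dQ .
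$$
This function equals $1$ at $y=1$. It is non-decreasing, and $D_{n,\om}(y)/y$ is non-increasing. Pass to a subsequence along which $D_{n,\om}\to D_\om$ locally uniformly for all rational $\om$. The measures $\mu_{n,\om}/D_{n,\om}$ for different $\om$ are proportional, and so are their vague limits on $(0,\infty)$. Hence
$$
D_\om(y)=\chi(y)\,h(\om y)/h(\om)
$$
for a function $\chi$ that does not depend on $\om$. Letting $\om\to\infty$ shows that $\chi$ is non-decreasing. Dividing by $y$ and letting $\om\to0$ shows that it is non-increasing. So $\chi\equiv1$, and along the whole sequence
$$
\int\frac{dQ}{1+(y-1)\xi}\to\frac1{1+(y-1)h(\om)}\qquad\forall y>0 .
$$
Expanding in powers of $y-1$ identifies the moments of any weak limit of the law of $\xi$. We find that $\xi\to h(\om)$ in $Q$-probability, that is, $\ga_\om/g\to1$.

Under $\PP_\om$, given $g\tau_o=y$, the law of the other depths has density at most $\max(y,1/y)$ with respect to their law under $Q$. The laws $\mu_{n,\om}$ are tight in $(0,\infty)$. So $\ga_\om/g\to1$ in $\PP_\om$-probability, for every rational $\om$.

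The ratio $\nu_\om/\om=\tau_o((\Delta+\om\tau)^{-1}\one)(o)$ is non-increasing in $\om$. Hence $\PP_\om\le(\om/\eta)\PP_\eta$ for $\eta\le\om$, and $\ga_\eta/g\to1$ in $\PP_\om$-probability for all rational $\eta\le\om$. As $1/\ga_\eta$ is concave and non-decreasing in $\eta$, the same holds for $\eta>\om$. It follows that
$$
\EE\hat R(\om,\eta)=\EE_\om h(\eta\ga_\eta\tau_o)\to\Psi(\om/\eta)
$$
for all rational $\om,\eta$. Lemma \ref{taub} gives (R).
\end{proof}

\section{Regularly varying landscapes}\label{s4}

In this section the depths have a fixed law $F$ on $[1,\infty)$, and $F((u,\infty))$ is regularly varying at infinity with index $-\al$. By Karamata's theorem \cite{BGT}, $\phi_F(z)=\int h(zu)F(du)$ is regularly varying at $0$ with index $\al$. After the depths are divided by $t_n$, we have $\phi(z)=\phi_F(z/t_n)$.

We first record a consequence that does not need transitivity. Let $\Delta$ be irreducible and reversible. Define $\ga_\om(x)$ and $k_\om(x)=h(\om\ga_\om(x)\tau_x)$ as before, with $x$ in place of $o$. The monotonicity properties of $\ga_\om(x)$ and the inequality \eqref{cov} remain valid. Let
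$$
\theta_n=\max_x\ t_n^{-1}(t_n^{-1}+\Delta_n)^{-1}(x,x).
$$
This is the largest return probability of $Y$ at an exponential time of mean $t_n$.

\begin{lemma}\label{rv}
Suppose that $\theta_n\to0$, and fix $\om,\eta$. Condition on all depths except $\tau_x$, and bias the law of $\tau_x$ by $k_\om(x)$. Then the law of $\om\ga_\om(x)\tau_x$ converges weakly to that of the variable $\zeta$ in \eqref{zeta}, and the mean of $k_\eta(x)$ is
$$
\Psi\Bigl(\frac{\om\ga_\om(x)}{\eta\ga_\eta(x)}\Bigr)+o(1).
$$
Both statements are uniform in $x$ and in the other depths.
\end{lemma}

\begin{proof}
The rescaled depths are at least $1/t_n$. So $\ga_1(x)$ is at most its value for the constant landscape $1/t_n$, and the rank-one formula gives $\ga_1(x)/t_n\le\theta_n/(1-\theta_n)$. With $z=\om\ga_\om(x)$, it follows that $z/t_n\to0$ uniformly. By regular variation and \eqref{phid}, the biased mean of $h(cz\tau_x)$ tends to $\Psi(1/c)=\rE h(c\zeta)$ for every $c>0$. This proves the weak convergence. It also proves the second claim, since $\eta\ga_\eta(x)/z$ lies between $1$ and $\eta/\om$.
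\end{proof}

\subsection{Transitive graphs: the eigenvalues suffice}

Let $\cN_n(\la)$ be the expected number of eigenvalues of $L_n$ in $[0,\la]$.

\begin{theorem}\label{ids}
Let the $\Delta_n$ be symmetric and transitive, and let $t_n$ be arbitrary. Then the statements of Theorem \ref{main} hold if and only if
\begin{equation}\label{N}
\frac{\cN_n(\la/t_n)}{\cN_n(1/t_n)}\to\la^\al\qquad\forall\la>0 .
\end{equation}
They also hold if and only if $G_n$ is flat at the unique solution of $rG_n(r)=\phi_F(G_n(r)/t_n)$.
\end{theorem}

\begin{proof}
We use the rescaled depths, so that $\cN$ now counts the rescaled eigenvalues. Fix $\al<\al'<1$. Potter's bounds \cite{BGT} give $\phi_F(cz)\le Cc^{\al'}\phi_F(z)$ for all $c\ge1$ and $z>0$. Since $Z(\om)=N\EE\phi(\om\ga_\om)$ and $\ga_\om$ is non-increasing,
$$
\cN(\la)\le2Z(\la)\le2C\la^{\al'}Z(1)\qquad(\la\ge1).
$$
By Helly's theorem, any subsequence has a further subsequence along which $\cN(\cdot)/Z(1)$ converges pointwise to a monotone function $\bar\cN$. By dominated convergence,
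$$
\frac{Z(\om)}{Z(1)}=\int_0^\infty\frac{\cN(\la)}{Z(1)}\frac{\om\,d\la}{(\om+\la)^2}\to\int_0^\infty\bar\cN(\la)\frac{\om\,d\la}{(\om+\la)^2}.
$$
The limit equals $1$ at $\om=1$, so $\bar\cN\not\equiv0$. By uniqueness of the Stieltjes transform, the limit is $\om^\al$ exactly when $\bar\cN$ is a multiple of $\la^\al$. Thus \eqref{N} is equivalent to the first half of (S).

We show that the first half of (S) implies the second. Since $Z(\om)\le N$ for every $\om$, we have $\EE k_1=Z(1)/N\to0$. Choose $r$ with $\ka(r,1)=1/2$. Lemma \ref{cav} gives
$$
\EE k_1\ge\tfrac12\phi_F(G(r)/t_n)=\tfrac14rG(r).
$$
Hence $G(r)/t_n\to0$ and $rG(r)\to0$. Distinguishing the cases $r\le1/t_n$ and $r>1/t_n$, we get $\theta_n\le\max(G(r)/t_n,rG(r))\to0$. Lemma \ref{rv} now gives $\EE k_1^2/\EE k_1\to\Psi(1)$, and Lemma \ref{spec} gives (S).

Finally, the equation in the statement is $\ka(r,1)=1$. Under (G) we have $\ka(cr_n,1)\to1/c$, so its solution is asymptotic to $r_n$, and $G$ is flat there. Conversely, if $G$ is flat at the solution $r$, then $\phi_F(G(r)/t_n)=rG(r)\to0$ by \eqref{b}. So $G(r)/t_n\to0$, and (G) follows from regular variation.
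\end{proof}

\subsection{Arbitrary graphs}

Now let the $\Delta_n$ be any irreducible reversible generators on finite sets, with any initial distributions. We only require $\theta_n\to0$. This holds, for example, for simple random walk on connected regular graphs whenever $N_n\to\infty$ and $t_n\to\infty$, by the bound $C(N^{-1}+t^{-1/2})$ on return probabilities \cite[Chapter 6]{AF}. Let $T_n$ and $T'_n$ be exponential times of mean $t_n$, independent of each other and of the process.

\begin{theorem}\label{general}
Suppose that $\theta_n\to0$.
\begin{itemize}
\item[(a)] $\EE\,\rP\bigl(X_n(T_n+T_n')=X_n(T_n)\bigr)\to1-\al$. In particular, if $\EE R_n(t\,t_n,t_wt_n)\to f(t_w/(t+t_w))$ for all $t,t_w>0$, then
$$
\int_0^1f(u)\,du=1-\al .
$$
\item[(b)] Condition {\rm(R)} holds if and only if $\EE\,\rE\,v_n(X_n(T_n))\to0$.
\end{itemize}
\end{theorem}

Part (a) applies in particular to the one-dimensional ageing function of \cite{FIN}. Part (b) says that the arcsine law holds exactly when the local spectral measure at the occupied site is asymptotically a point mass.

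\begin{proof}
Let $\PP_\om$ be the joint law of the landscape and of the position $x$ of the chain at an independent exponential time of rate $\om$. Given the landscape, the probability of a site $x$ is $k_\om(x)$ times the probability that the killed walk reaches $x$. The second factor does not depend on $\tau_x$. So the conditional law of $\tau_x$ under $\PP_\om$ is the biased law of Lemma \ref{rv}, and
\begin{equation}\label{mix}
\EE\hat R(\om,\eta)=\EE_\om k_\eta(x)=\EE_\om\Psi\Bigl(\frac\om\eta\,\frac{\ga_\om(x)}{\ga_\eta(x)}\Bigr)+o(1).
\end{equation}
For $\om=\eta=1$ this is the first claim in (a). The second follows because $T_n/(T_n+T'_n)$ is uniformly distributed.

Let $\om\ne\eta$. The ratio $\ga_\om(x)/\ga_\eta(x)$ always lies between $1$ and $\eta/\om$, and $\Psi$ is strictly decreasing. Hence \eqref{mix} tends to $\Psi(\om/\eta)$ if and only if this ratio tends to $1$ in $\PP_\om$-probability. On the other hand, the resolvent identity and \eqref{hid} give
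$$
(K_\om K_\eta)(x,x)-k_\om(x)k_\eta(x)=\frac\eta{\eta-\om}\,k_\om(x)\bigl(1-k_\eta(x)\bigr)\Bigl(1-\frac{\ga_\eta(x)}{\ga_\om(x)}\Bigr).
$$
By Lemma \ref{rv}, the product $k_\om(x)(1-k_\eta(x))$ is bounded away from $0$ in $\PP_\om$-probability. So by \eqref{cov} the ratio tends to $1$ if and only if $\EE_\om v(x)\to0$. Since $0\le v\le1$, this last condition holds for all $\om$ as soon as it holds for $\om=1$. The case $\om=\eta$ is covered by \eqref{mix}. Lemma \ref{taub} concludes the proof.
\end{proof}

\section{Examples}\label{s5}

By Pareto depths we mean $\PP(\tau_o>u)=u^{-\al}$ for $u\ge1$, as in \cite{BF}. In all examples $N\to\infty$. By \eqref{b}, flatness requires $rG(r)\to0$ and $NrG(r)\to\infty$. For total jump rate at most $1$, the first of these conditions forces $r\to0$.

\medskip
\noindent{\bf Complete graph and hypercube.} Take the complete graph with jump rates $1/N$, or the hypercube $\{-1,1\}^n$ with jump rates $1/n$. In both cases the explicit eigenvalues give $G(r)=(Nr)^{-1}+1+o(1)$ as $r\to0$. So $G$ is flat exactly for $1/N\ll r\ll1$, and there $G\to1$. Condition (G) is therefore the same for the two graphs. For \emph{any} laws of the depths and \emph{any} time scale, the hypercube has arcsine ageing if and only if the complete graph on $2^n$ vertices has. This includes the REM at any temperature. For Pareto depths the condition is $1\ll t_n\ll N^{1/\al}$. The iterated limit of \cite{BF} corresponds to letting $t_n$ grow very slowly.

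\medskip
\noindent{\bf Two-dimensional torus.} For simple random walk and $r\le1/2$,
$$
G(r)\asymp\frac1{Nr}+\log\frac1{\max(r,1/N)},\qquad-rG'(r)\le C\Bigl(\frac1{Nr}+1\Bigr).
$$
So $G$ is flat exactly when $r\to0$ and $NrG(r)\to\infty$. For Pareto depths, the solution in Theorem \ref{ids} satisfies $rG\asymp\min(1,(G/t_n)^\al)$, and it tends to $0$ exactly when $t_n\to\infty$. Flatness implies $G\le C\log N$, while a bounded value of $NrG$ implies $G\ge c\log N$. Hence arcsine ageing holds if and only if
$$
1\ll t_n\ll N^{1/\al}\log N .
$$

\medskip
\noindent{\bf Cycle.} For $r\le1$, both $G(r)$ and $-rG'(r)$ are of order $(Nr)^{-1}+r^{-1/2}$. So $G$ is never flat. No i.i.d.\ landscape produces arcsine ageing on any time scale. With constant depths and $1\ll t_n\ll N^2$ one nevertheless has $Z_n(\om)/Z_n(1)\to\om^{1/2}$. The condition on the eigenvectors in (S) therefore cannot be dropped.

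\medskip
\noindent{\bf A non-transitive graph.} Take the complete graph with Pareto depths and $1\ll t_n\ll N^{1/\al}$. Attach $\epsilon_nN$ further vertices, where $t_n^{-\al}\ll\epsilon_n\ll1$, by edges with extremely small rates. For the uniform initial distribution (R) still holds. But the new vertices contribute almost all the small eigenvalues, and the ratio in \eqref{N} tends to $1$. So Theorem \ref{ids} fails without transitivity.

\appendix

\section{Laplace transform}\label{app}

Let $\zeta$ have the density $\frac{\sin\pi\al}\pi\frac{y^{-\al}}{1+y}$ on $(0,\infty)$. The substitution $u=h(y)$ shows that $\cA_\al(t,t_w)=\rP(\zeta>t/t_w)$. The ratio of two independent standard exponential variables has distribution function $h$. So, with $\rho=\om/\eta$, the transform of $\cA_\al$ is
\begin{equation}\label{zeta}
\rE\,h(\zeta/\rho)=\frac{\sin\pi\al}\pi\int_0^\infty\frac{y^{1-\al}\,dy}{(1+y)(\rho+y)}=\Psi(\rho).
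\end{equation}
In particular $\Psi$ is continuous and strictly decreasing.

\begin{lemma}\label{taub}
Let $X_n$ be finite reversible chains, and let $C_n(t,t_w)=\rE f_{n,t}(X_n(t_w))$, where $f_{n,t}$ takes values in $[0,1]$ and is non-increasing in $t$. Suppose that $\hat R_n(\om,\eta)$ and $\hat C_n(\om,\eta)$ tend to $\Psi(\om/\eta)$ for all rational $\om,\eta>0$. Then $R_n$ and $C_n$ converge pointwise to $\cA_\al$. The same holds if both functions are averaged over a random landscape.
\end{lemma}

\begin{proof}
By reversibility $e^{-tL}(x,x)$ is non-increasing in $t$, so $R_n$ is itself of the form $C_n$. By uniqueness of the Laplace transform, $C_n\to\cA_\al$ in the weak-$*$ topology of $L^\infty((0,\infty)^2)$. Monotonicity in $t$ and continuity of $\cA_\al$ then give
$$
\int_IC_n(t,s)\,ds\to\int_I\cA_\al(t,s)\,ds
$$
for every $t>0$ and every bounded interval $I$. For $0<t_w-\delta\le s\le t_w$ we have
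$$
|C_n(t,t_w)-C_n(t,s)|\le1-R_n(t_w-s,s)\le1-R_n(\delta,s).
$$
Average this inequality over $s\in[t_w-\delta,t_w]$, and let $n\to\infty$ and then $\delta\downarrow0$. Since $\cA_\al(\delta,s)\to1$ uniformly for $s$ near $t_w$, the claim follows.
\end{proof}

\end{document}
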